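\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{observation}{Observation}

\begin{document}

\title{Indistinguishability, graded quasi-sets and the many-slit experiment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sant'Anna argued that quasi-set theory $\mathcal Q$ cannot account for Mandel's degrees of indistinguishability in the double-slit experiment, and suggested reading those degrees as truth values in a Heyting algebra. In this paper I prove that, with many slits, the limitation extends to every truth-functional logic. No set of axioms with boundedly many variables ranging over the sources characterizes the degrees allowed by quantum mechanics, even up to a fixed error. For laws which concern boundedly many sources at a time, the worst-case error is exactly $1/2$, the same as with no laws at all. Besides, every compact semialgebraic relation among degrees smaller than $1$ can be enforced by fixing the remaining degrees of an interferometer, and deciding whether a complete table of degrees is physically possible is $\exists\mathbb R$-complete. No bound on the dimension is assumed.
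\end{abstract}

\section{Introduction}

Quantum theory has long been a source of doubts about identity. Krause's quasi-set theory $\mathcal Q$ \cite{Krause-92,French-06} gives those doubts a mathematical form: for some objects, identity is replaced by an equivalence relation $\equiv$ called indistinguishability. In quantum optics, however, indistinguishability comes in degrees. Mandel \cite{Mandel-91} assigned such a degree to the two sources of a double-slit experiment and proved that it equals their degree of coherence.

Sant'Anna \cite{SantAnna-19} concluded that $\mathcal Q$ gives an incomplete picture, since its axioms say nothing about intermediate degrees. He considered two ways of adding them. One uses a quasi-metric, and he found it uninformative. The other, which he left for further investigation, takes Mandel's degree as the truth value of $x=y$ in a Heyting algebra. Recent work on quasi-sets and interference \cite{Krause-26} still keeps $\equiv$ two-valued.

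An objection based on the two values of $\equiv$ invites an obvious reply: make the relation many-valued and find the right axioms for it. Two slits cannot test this reply, for there is only one degree and it may take any value. With more slits the degrees constrain each other. So my question is: {\em Is there any logic in which the degrees of indistinguishability allowed by quantum mechanics can be axiomatized?}

Something is known about those constraints. Mandel's analysis has been extended to many sources \cite{Das-20,Qureshi-19}, and the degrees are then moduli of inner products of unit vectors. The question of which numbers arise in this way goes back to Mielnik \cite{Mielnik-68}. It is solved for three vectors \cite{Fannes-04,Galvao-20}, and Galv\~ao and Brod \cite{Galvao-20} pose the general problem of determining unknown overlaps from known ones. Later work treats classical bounds \cite{Wagner-24}, the need for complex phases with four vectors \cite{Fernandes-24}, and exact bounds for cycles \cite{Siddiqui-26}. A general approach to realizability through infinite hierarchies is given in \cite{Fraser-24}. The hardness results I know for related problems bound or minimize the dimension \cite{Stark-15,Herrmann-16,Majumdar-26}.

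My answer is negative. After noting that both proposals of \cite{SantAnna-19} fail with three slits, I prove four theorems which, to my knowledge, are new.
\begin{itemize}
\item Laws about $k$ sources at a time admit tables of degrees which are almost $1/2$ away from every physical table, and $1/2$ is optimal (Theorem \ref{local}).
\item When all degrees are known except those of $m$ disjoint pairs, the possible values of the latter may form any compact semialgebraic subset of $[0,1)^m$ (Theorem \ref{universal}).
\item Recognizing physical tables is as hard as deciding whether a system of polynomial equations has a real solution (Theorem \ref{hard}).
\item For every $k$, some physical table agrees, on all $k$-variable sentences of all truth-functional logics, with a table which is a fixed distance away from the physical ones (Theorem \ref{main}). This is the main result.
\end{itemize}

A warning about scope is needed. Theory $\mathcal Q$ contains a copy of standard mathematics, in which one can simply assert that a suitable density matrix exists. Like Sant'Anna, I set that move aside, since the axioms of indistinguishability do no work in it. The theories ruled out here are those whose variables range over the sources themselves.

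Several tools are borrowed. Theorem \ref{local} adapts the local-versus-global method for metric embeddings \cite{Charikar-10}. Theorems \ref{universal} and \ref{hard} follow the tradition of encoding equations in configurations \cite{Mnev-88,Kapovich-02}. Theorem \ref{main} uses the parity construction of Cai, F\"urer and Immerman \cite{Cai-92} and Hella's bijection argument \cite{Hella-96}. The additional step is an encoding of equations in {\em complete} tables of moduli, which needs no assumption on the dimension and is local enough to survive errors.

\section{Wave/Particle Duality with Many Slits}

Consider one photon and a finite set $X$ of single-mode secondary sources. In the basis of states in which the photon comes from a definite source, its state is a density matrix $(\rho_{uw})_{u,w\in X}$. Assume every $\rho_{uu}>0$. Blocking all slits except $u$ and $w$ leaves the corresponding $2\times2$ submatrix, up to normalization. Mandel's degree of indistinguishability for that pair is therefore
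\begin{equation}\label{mandel}
P(u,w)=|\gamma(u,w)|,\qquad \gamma(u,w)=\frac{\rho_{uw}}{\sqrt{\rho_{uu}\rho_{ww}}}.
\end{equation}

\begin{definition}
A {\em table} on $X$ is a symmetric function $P:X\times X\to[0,1]$ with $P(u,u)=1$. It is {\em physical} if it has the form (\ref{mandel}) for some $\rho$. The {\em distance} between two tables on $X$ is $\max_{u,w}|P(u,w)-P'(u,w)|$.
\end{definition}

The matrix $\gamma$ is positive semidefinite with unit diagonal, so it is a Gram matrix of unit vectors. Conversely, any such Gram matrix divided by $|X|$ is a density matrix. Thus $P$ is physical if and only if the sources can be represented by unit vectors in a complex Hilbert space so that
\[
P(u,w)=|\langle u,w\rangle|.
\]
I call these vectors a {\em realization} and use the same letter for a source and its vector. They may be seen as the states of a which-way detector. Inner products are antilinear in the first argument.

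Two facts follow. A positive semidefinite table is physical. And if $P$ is physical, then its entrywise square $P^{\circ2}$ is positive semidefinite, being the Gram matrix of the vectors $u\otimes\bar u$.

Call a table {\em sharp} if it is the indicator function of an equivalence relation. These are the tables described by the relation $\equiv$ of $\mathcal Q$. Call it {\em classical} if it is a convex combination of sharp tables, as in \cite{Galvao-20,Wagner-24}. Classical tables are positive semidefinite, hence physical.

\section{Graded Quasi-Sets}

In this Section I specify what may count as a graded replacement for the axioms of $\equiv$. The definition is deliberately generous.

\begin{definition}\label{language}
A {\em graded language} has an arbitrary set $\Omega$ of truth values, some of which are designated. Its variables range over the sources of a table $P$. Its formulas are built from:
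\begin{enumerate}
\item atomic formulas $R(x,y)$, whose value is a function of $P(x,y)$ and of whether $x$ and $y$ denote the same source;
\item connectives of any arity, finite or infinite, interpreted by arbitrary operations on $\Omega$;
\item quantifiers $\mathsf Qx$, where the value of $\mathsf Qx\,\psi$ is an arbitrary function of the multiset of values taken by $\psi$ as $x$ ranges over the sources.
\end{enumerate}
A {\em theory} is a set of sentences, and its {\em models} are the tables which give all of them designated values. It is {\em sound} if every physical table is a model. It has {\em width} $k$ if it uses only the variables $x_1,\dots,x_k$, which may be quantified repeatedly.
\end{definition}

This covers Heyting-valued, fuzzy and continuous logics, and it allows us to count the sources which satisfy a formula. Every finite list of finite axioms has finite width. So do many infinite schemes. For instance, the quasi-metric axioms of \cite{SantAnna-19}, written with relations $x\equiv_r y$ meaning $P(x,y)=r$, have width $3$.

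That proposal requires $1-P$ to satisfy the triangle inequality. The Heyting-valued proposal requires identity to be transitive. Both are refuted by the known geometry of three vectors, and the second cannot be saved by relabelling the degrees.

\begin{proposition}\label{three}
(a) For some physical table on three sources, $1-P$ violates the triangle inequality. (b) Let $h$ be any map from $[0,1]$ to a Heyting algebra such that
\[
h(P(u,v))\wedge h(P(v,w))\le h(P(u,w))
\]
in all physical tables. Then $h$ is constant on $[0,1)$.
\end{proposition}

\begin{proof}
(a) Linear polarizations at $0^\circ$, $45^\circ$ and $90^\circ$ have degrees $1/\sqrt2$, $1/\sqrt2$ and $0$, and $1>2-\sqrt2$.

(b) Let $\alpha,\beta\in(0,\pi/2]$ with $\beta\le2\alpha$. Take $v=(0,0,1)$ and let $u,w$ be $(\sin\alpha\cos\phi,\pm\sin\alpha\sin\phi,\cos\alpha)$. As $\phi$ varies, $\langle u,w\rangle$ covers $[\cos2\alpha,1]$, which contains $\cos\beta$. Hence $h(\cos\alpha)\le h(\cos\beta)$. By symmetry, equality holds whenever $1/2\le\alpha/\beta\le2$. Finitely many such steps connect any two angles in $(0,\pi/2]$.
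\end{proof}

So Heyting-valued identity takes us back to two values. One can repair transitivity, because $\arccos P$ does satisfy the triangle inequality (see \cite{Moser-06} for the associated fuzzy conjunction). One could then add the correct laws for four sources, five sources, and so on. The next theorem shows that no finite stage of this process reduces the worst-case error.

\begin{theorem}\label{local}
For every $k$ and every $\varepsilon>0$ there is a table whose restriction to any $k$ sources is classical, and whose distance from every physical table is at least $1/2-\varepsilon$. On the other hand, every table is within $1/2$ of a classical one.
\end{theorem}

\begin{proof}
The table whose off-diagonal entries are all $1/2$ is classical, which proves the last statement.

For each prime $p\equiv1\pmod 4$ there are connected $(p+1)$-regular graphs of arbitrarily large size and girth whose second largest adjacency eigenvalue is at most $2\sqrt p$ \cite{Lubotzky-88}. Fix $\eta\in(0,1)$ and put $r=1-\eta$. Choose $p$ with $2\sqrt p/(p+1)\le\eta$ and an integer $R$ with $k^2r^R\le\eta$. Take such a graph with girth greater than $k^2R$, with $n$ vertices and graph distance $d$, and define
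\[
P(u,w)=r^{1+d(u,w)}\qquad(u\ne w).
\]
Balls of fixed radius have bounded size. So, for $n$ large, the average of $P$ over all ordered pairs is at most $\eta$.

Let $Y$ be a set of $k$ vertices. For each pair in $Y$ at distance at most $R$, choose a shortest path. These paths have at most $k^2R$ edges in all, so they form a forest. Keep each of its edges independently with probability $r$, and let $C(u,w)$ be the probability that $u,w\in Y$ are joined by kept edges. Then $C$ is classical. For $u\ne w$ put $\kappa_{uw}=P(u,w)-rC(u,w)$. This number is zero if $d(u,w)\le R$. Otherwise it lies in $[0,r^R]$, because distances in the forest are at least $d$. Hence $\sum\kappa_{uw}\le\eta$. Now mix $C$ with weight $r$, the sharp table which identifies only $u$ and $w$ with weight $\kappa_{uw}$, and the identity matrix with the remaining weight. The result is $P$ restricted to $Y$.

Next let $P'$ be physical, at distance $\Delta\le1/2$ from $P$, and take $\eta$ so small that $r^2>1/2$. The matrix $K=(P')^{\circ2}$ is positive semidefinite with trace $n$. Let $A$ be the adjacency matrix divided by $p+1$, and $E$ the all-ones matrix. Then $\eta I+E/n-A$ is positive semidefinite, so its product with $K$ has nonnegative trace. In other words, the average of $K$ over edges exceeds its average over all pairs by at most $\eta$. On edges $K\ge(r^2-\Delta)^2$, and everywhere $K\le(P+\Delta)^2\le3P+\Delta^2$. Therefore
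\[
(r^2-\Delta)^2\le4\eta+\Delta^2,\qquad\text{that is,}\qquad \Delta\ge\frac{r^2}{2}-\frac{2\eta}{r^2}.
\]
This bound tends to $1/2$ as $\eta\to0$.
\end{proof}

Theorem \ref{local} does not settle my question, since nested quantifiers can express global properties with few variables. To deal with them we need to know how much a table can encode.

\section{Which-Way Information and Algebra}

A {\em partial table} prescribes degrees for some pairs of distinct sources. A realization of it is a family of unit vectors with those degrees. Write $\mathbb T$ for the unit circle. I build partial tables with three instructions.

\begin{itemize}
\item A {\em frame} is a family of sources $e_j$, $j\in J$, with mutual degrees $0$. In any realization they are orthonormal.

\item To {\em place} a source $u$ with {\em profile} $c$, a nonzero vector of nonnegative numbers $c_j$, is to prescribe $P(e_j,u)=c_j/\|c\|$ for all $j$. The squares of these degrees add up to $1$, so the prescription says exactly that
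\[
u=\|c\|^{-1}\sum_j c_ju_je_j
\]
with phases $u_j\in\mathbb T$ defined on the support of $c$. To place $u$ {\em on} a subset of $J$ is to use its indicator as the profile.

\item To {\em tie} two placed sources $u,w$ with profiles $c,c'$ is to prescribe $P(u,w)=\sum_jc_jc'_j/(\|c\|\|c'\|)$. By the equality case of the triangle inequality, this says exactly that $u_j/w_j$ is constant on their common support.
\end{itemize}

\begin{definition}
A {\em phase system} is a finite set of equations, in unknowns $z_j\in\mathbb T$ with $j\in J$, of the forms
\[
\text{\rm(L)}\quad\sum_jc_jz_j=0,\qquad\qquad\text{\rm(M)}\quad z_a/z_b=z_{a'}/z_{b'},
\]
where $c$ is a profile and $a,b,a',b'$ are distinct. Its {\em device} is the following partial table. Take a frame indexed by $J$, and place two sources $o,q$ on $J$. For each equation {\rm(L)}, place a new source with profile $c$, tie it to $o$, and give it degree $0$ with $q$. For each equation {\rm(M)}, place a new source $y$ on $\{a,b,a',b'\}$ and four more on $\{a,b\}$, $\{a',b'\}$, $\{a,a'\}$ and $\{b,b'\}$. Tie all four to $y$, the first two to $q$, and the last two to $o$.
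\end{definition}

\begin{lemma}\label{device}
In every realization of the device, the numbers $z_j=q_j/o_j$ solve the phase system. Conversely, given a solution $z$ and orthonormal vectors $e_j$, the choice $o_j=1$, $q_j=z_j$ extends to a realization.
\end{lemma}

\begin{proof}
Multiplying the $e_j$ by phases, we may assume $o_j=1$ and $q_j=z_j$. The source attached to (L) satisfies its tie exactly when it is proportional to $\sum c_je_j$. It is then orthogonal to $q$ exactly when (L) holds. The ties attached to (M) give
\[
y_a/y_b=z_a/z_b,\qquad y_{a'}/y_{b'}=z_{a'}/z_{b'},\qquad y_a=y_{a'},\qquad y_b=y_{b'},
\]
which imply (M). Conversely, if (M) holds, take $y_a=y_{a'}=z_a$ and $y_b=y_{b'}=z_b$, and give the other four sources the phases of $y$.
\end{proof}

Solutions may be multiplied by a common phase, so we may always normalize one unknown $z_0$ to $1$.

\begin{lemma}\label{poly}
Given finitely many real polynomials in $t_1,\dots,t_n$, there is a phase system, with unknowns including $z_0,z_{\pm1},\dots,z_{\pm n}$, with the following property. Its solutions with $z_0=1$ satisfy $z_{-j}=\bar z_j$, and the points $(\operatorname{Re}z_1,\dots,\operatorname{Re}z_n)$ they give are exactly the common zeros of the polynomials in $[-1,1]^n$. For rational polynomials of degree at most $2$, the system is rational and computable in polynomial time.
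\end{lemma}

\begin{proof}
The equation $z+z'=0$ defines a new unknown as the negative of an old one. Used twice, it makes a copy. So the distinctness required in (M) is no restriction. With $z_0=1$, the equation $z'/z_0=z_0/z$ defines an inverse, and $z''/z=z'/z_0$ defines a product. Define $z_{-j}=z_j^{-1}$ and substitute $t_j=(z_j+z_{-j})/2$ in each nonzero polynomial. Give each resulting monomial, multiplied by the sign of its coefficient, an unknown of its own. The vanishing of the polynomial is then an equation (L). In degree at most $2$, each original term needs boundedly many new unknowns.
\end{proof}

A device leaves many degrees unprescribed, and their values depend on the solution. To obtain a complete table we must fill them in without knowing that solution. The next construction does so by cancelling them with extra paths.

Let $T$ be a partial table on $X$. Choose some of its unprescribed pairs and call them {\em hidden}. Let $h_u$ be the number of hidden pairs containing $u$. Choose $\alpha_u>0$ so that $\alpha_u\alpha_w\le2$ for every hidden pair, and put
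\[
N_u=\sqrt{\alpha_u^2+2h_u},\qquad s_u=\alpha_u/N_u.
\]
Define a partial table $T^*$ by adding two new sources, called {\em masks}, for each hidden pair. A mask of $\{u,w\}$ has degree $1/N_u$ with $u$, degree $1/N_w$ with $w$, and degree $0$ with every other source, masks included. Hidden pairs receive degree $0$. A pair prescribed in $T$ receives degree $s_us_wT(u,w)$. Any other pair stays unprescribed.

\begin{lemma}\label{mask}
Every realization $(u)$ of $T$ yields a realization $(u^*)$ of $T^*$, and conversely, in such a way that
\begin{equation}\label{scale}
\langle u^*,w^*\rangle=s_us_w\langle u,w\rangle
\end{equation}
for all distinct $u,w\in X$ which do not form a hidden pair. The converse is local. For $Y\subseteq X$, let $Y^*$ consist of $Y$ and the masks of all hidden pairs which meet $Y$. Then a realization of $T^*$ on $Y^*$ yields one of $T$ on $Y$, satisfying (\ref{scale}) there.
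\end{lemma}

\begin{proof}
Given a realization of $T$, represent the masks by orthonormal vectors orthogonal to it. Put
\[
u^*=\frac1{N_u}\Big(\alpha_uu+\sum_f\theta_{uf}f\Big),
\]
where $f$ ranges over the $2h_u$ masks of pairs containing $u$, and $\theta_{uf}\in\mathbb T$. These unit vectors have the right degrees with the masks and satisfy (\ref{scale}). For a hidden pair with masks $f,f'$,
\[
N_uN_w\langle u^*,w^*\rangle=\alpha_u\alpha_w\langle u,w\rangle+\bar\theta_{uf}\theta_{wf}+\bar\theta_{uf'}\theta_{wf'}.
\]
Every complex number of modulus at most $2$ is a sum of two elements of $\mathbb T$. So the phases can be chosen to make this zero, independently for each hidden pair.

Conversely, given a realization on $Y^*$, project each $u^*$, $u\in Y$, onto the orthogonal complement of the masks. The projection has squared norm $1-2h_u/N_u^2=s_u^2$. Write it as $s_uu$. If $\{u,w\}$ is not hidden, every mask is orthogonal to $u^*$ or to $w^*$. This gives (\ref{scale}), and hence the degrees prescribed by $T$.
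\end{proof}

Recall that a set is {\em semialgebraic} if it is a finite Boolean combination of sets defined by real polynomial inequalities.

\begin{theorem}\label{universal}
For $S\subseteq[0,1)^m$, the following are equivalent.
\begin{enumerate}
\item[(i)] $S$ is compact and semialgebraic.
\item[(ii)] Some partial table prescribes all pairs except $m$ disjoint ones, and becomes physical exactly when these are filled in with a point of $S$.
\end{enumerate}
\end{theorem}

\begin{proof}
The physical tables on a given set are the image of the compact semialgebraic set of Gram matrices under the entrywise modulus. By continuity and the Tarski--Seidenberg theorem they form a compact semialgebraic set. So (ii) implies (i).

Assume (i), and choose $\lambda\in(0,1)$ with $S\subseteq[0,\lambda]^m$. Every closed semialgebraic set is a finite union of sets defined by finitely many non-strict polynomial inequalities \cite[Theorem 2.7.2]{Bochnak-98}. So we may write
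\[
\lambda^{-1}S=\bigcup_\mu\{t: f_{\mu\nu}(t)\ge0\text{ for all }\nu\},
\]
with the $f_{\mu\nu}$ scaled to be at most $1$ on $[-1,1]^m$. Then $\lambda^{-1}S$ is the projection to $t$ of the zeros, with all coordinates in $[-1,1]$, of
\[
F(t,\tau)=\prod_\mu\sum_\nu\big(f_{\mu\nu}(t)-\tau_{\mu\nu}^2\big)^2.
\]

Take the device of the phase system which Lemma \ref{poly} assigns to $F$. For $j=1,\dots,m$, place two new sources $a_j,b_j$ on $\{j,-j\}$. Tie $a_j$ to $o$ and $b_j$ to $q$. Prescribe degree $0$ between new sources with different $j$, which is automatic because their supports are disjoint. In any realization,
\[
|\langle a_j,b_j\rangle|=|z_j+z_{-j}|/2=|t_j|=t_j.
\]
By Lemmas \ref{device} and \ref{poly}, the tuples $t$ which occur are exactly those of $\lambda^{-1}S$.

Now hide every unprescribed pair except the pairs $\{a_j,b_j\}$. Since $\{a_j,q\}$ and $\{b_j,o\}$ are hidden, each of the $2m$ new sources has $h_u\ge1$, and we can choose its $\alpha_u$ so that $s_u^2=\lambda$. No hidden pair consists of two of these sources. So the condition $\alpha_u\alpha_w\le2$ holds if the remaining $\alpha$'s are small. By Lemma \ref{mask}, the possible degrees of the $m$ pairs in $T^*$ are exactly the points $\lambda t\in S$.
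\end{proof}

The value $1$ has to be excluded, and the reason is the substitutivity of identicals. If $P(a_j,b_j)=1$ is possible, then $a_j$ and $b_j$ have equal prescribed degrees with all other sources, so one vector may replace the other in every realization. A set such as $\{(1,0),(0,1)\}$ therefore cannot occur.

The case $m=1$ already bears on the problem of \cite{Galvao-20}. Even when all other degrees are known, the range of one unknown degree can be any finite union of points and closed intervals in $[0,1)$. Taking two points, we see that physical tables on sufficiently many sources do not form a convex set, whether we use degrees, their squares, or any other injective relabelling.

The class $\exists\mathbb R$ consists of the problems which reduce in polynomial time to deciding whether a system of integer polynomial equations has a real solution. It contains NP.

\begin{theorem}\label{hard}
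Deciding whether a complete table, given by the rational squares of its entries, is physical is $\exists\mathbb R$-complete.
\end{theorem}

\begin{proof}
A realization may be sought in $\mathbb C^{|X|}$, and the conditions $|\langle u,w\rangle|^2=P(u,w)^2$ are polynomial. So the problem is in $\exists\mathbb R$.

It is $\exists\mathbb R$-hard to decide whether a system of equations of the forms $y=1$, $y+y'=y''$ and $yy'=1$ has a solution with all unknowns in $[1/2,2]$ \cite{Abrahamsen-22}. Substitute $y=(5+3t)/4$, with $t\in[-1,1]$, for each unknown. Apply Lemma \ref{poly}, form the device, and hide all unprescribed pairs, with every $\alpha_u=1$. This produces, in polynomial time, a complete table with rational squared entries. By Lemmas \ref{device}--\ref{mask}, it is physical exactly when the system is solvable.
\end{proof}

\section{Which-Way Information and Logic}

I can now answer the question raised in the Introduction.

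\begin{theorem}\label{main}
There are absolute constants $\delta>0$ and $C$ such that, for every $k\ge1$, there are tables $P$ and $P'$ on at most $Ck$ sources with these properties:
\begin{enumerate}
\item[(a)] $P$ is physical;
\item[(b)] $P'$ is at distance at least $\delta$ from every physical table;
\item[(c)] every sentence in $x_1,\dots,x_k$, of every graded language, has the same truth value in $P$ and in $P'$.
\end{enumerate}
In particular, every sound theory of finite width has a model at distance at least $\delta$ from all physical tables.
\end{theorem}

The size is optimal up to the constant $C$, since $n+1$ variables suffice to describe a table on $n$ sources up to isomorphism.

\begin{proof}
{\em Construction.} Fix a phase system whose solutions, restricted to eight unknowns $z_{l0},z_{l1}$ with $l=1,\dots,4$, are exactly those of
\begin{equation}\label{four}
z_{10}=z_{20}=z_{30}=z_{40},\qquad\prod_{l=1}^4 z_{l1}/z_{l0}=1.
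\end{equation}
It is obtained from copies and products, as in Lemma \ref{poly}. Let $D$ be its device.

Let $\Gamma$ be a connected simple $4$-regular graph, with the edges at each vertex listed in some order. For a function $\chi$ from its vertices to $\{\pm1\}$, define a partial table $T_\chi$ as follows.
\begin{itemize}
\item Each edge $g$ has two frame sources $g^0,g^1$, and three sources $o_g,q_g^+,q_g^-$ placed on these two. Prescribe degree $1/\sqrt2$ between $o_g$ and each $q_g^\pm$, and degree $0$ between $q_g^+$ and $q_g^-$.
\item Each vertex $v$, with edges $g_1,\dots,g_4$, has a copy $D_{v,\sigma}$ of $D$ for each of the eight $\sigma\in\{\pm1\}^4$ with $\prod_l\sigma_l=\chi(v)$. Its frame sources $e_{l0},e_{l1}$ are $g_l^0,g_l^1$, and all its other sources are new. For each $l$, its $o$ is tied to $o_{g_l}$ and its $q$ is tied to $q_{g_l}^{\sigma_l}$.
\item All frame sources together form one frame, and profiles are extended by zero. Placed sources with disjoint supports receive degree $0$.
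\end{itemize}
Hide all remaining pairs, take every $\alpha_u=1$, and let $P_\chi=T_\chi^*$. Supports have bounded size, and each frame index lies in boundedly many of them. So $h_u$ is bounded by an absolute constant. Consequently the entries of $P_\chi$ lie in a fixed finite set, and the number of sources is at most a constant times the number of vertices.

Write $P$ for the table with $\chi=1$ everywhere, and $P_v$ for the table in which $\chi=-1$ only at $v$. The table $P'$ will be any $P_v$.

\medskip
{\em Proof of (a).} In a realization of the five sources of an edge in $T_\chi$, we may adjust phases so that $o_g=(g^0+g^1)/\sqrt2$. The prescribed degrees then force
\[
q_g^\pm=(g^0\pm i\epsilon_g\,g^1)/\sqrt2
\]
up to phases, for a sign $\epsilon_g$. This sign is determined by the Bargmann invariant
\[
B_g=\langle g^0,o_g\rangle\langle o_g,q_g^+\rangle\langle q_g^+,g^0\rangle=(1+i\epsilon_g)/4,
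\]
which does not depend on the phase adjustments. In $D_{v,\sigma}$ the ties give $z_{l1}/z_{l0}=i\sigma_l\epsilon_{g_l}$. By Lemma \ref{device} and (\ref{four}), any realization of one such copy together with its four edges satisfies
\begin{equation}\label{parity}
\prod_{g\ni v}\epsilon_g=\chi(v).
\end{equation}
If $\chi=1$ everywhere, take the vectors above with all $\epsilon_g=1$. The values $z_{l0}=1$, $z_{l1}=i\sigma_l$ satisfy (\ref{four}), so Lemma \ref{device} realizes every copy of $D$, consistently with its ties to the edges. By Lemma \ref{mask}, $P$ is physical.

\medskip
{\em Proof of (b).} I show that one $\delta$ works for all $\Gamma$ and $v$. Otherwise there is a sequence of tables of the form $P_v$, and of families of unit vectors which realize them with maximal error tending to zero. In each family define $\epsilon_g=1$ if $\operatorname{Im}B_g\ge0$, and $\epsilon_g=-1$ otherwise. The left sides of (\ref{parity}) have product $1$ over all vertices, because each edge occurs twice. The right sides have product $-1$. So (\ref{parity}) fails at some vertex $w$. Let $Y$ consist of the sources of one copy $D_{w,\sigma}$ and of its four edges.

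The sets $Y^*$ of Lemma \ref{mask} have bounded size, and their degrees lie in a fixed finite set. Label $Y$ by the roles of its sources, and number the masks. Passing to a subsequence, we may assume that the labelled table on $Y^*$, the pattern $\sigma$ and the four signs $\epsilon_g$ are constant, and that the Gram matrices on $Y^*$ converge. The limit is an exact realization of the table on $Y^*$.

By Lemma \ref{mask}, this limit yields a realization of $T_\chi$ on $Y$. The three pairs occurring in $B_g$ are not hidden, so by (\ref{scale}) this step multiplies $B_g$ by a positive number. The resulting imaginary part is $\pm1/4$, so by continuity its sign is the constant $\epsilon_g$ of the subsequence. These signs must therefore satisfy (\ref{parity}) at $w$, a contradiction.

\medskip
{\em Proof of (c).} There is $\beta>0$ such that, for all large $n$, some $4$-regular graph on $n$ vertices has at least $\beta|A|$ edges leaving each set $A$ of at most $n/2$ vertices \cite{Bollobas-88}. Suppose that deleting $r$ vertices leaves only components of size at most $n/2$. Counting the edges which leave them gives $\beta(n-r)\le4r$. Hence we can choose $\Gamma$ with $O(k)$ vertices so that deleting any $4k+4$ or fewer leaves a component with more than $n/2$ vertices. Call it the {\em large component}.

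Give each source a {\em site}, which is a set of at most four vertices. For the five sources of an edge, it is the pair of ends of that edge. For the new sources of $D_{v,\sigma}$, it is $\{v\}$. For a mask, it is the union of the sites of its hidden pair. Two facts are needed.

First, the sources whose sites omit $v$ are common to $P$ and $P_v$, and have the same mutual degrees in both. Indeed, changing $\chi(v)$ only replaces the eight copies at $v$ by eight others. A placed source whose site omits $v$ forms a hidden pair with a placed source of such a copy exactly when their supports meet. This does not depend on $\sigma$, so its number $h_u$ is unchanged.

Second, given an edge $g$, exchange $q_g^+$ and $q_g^-$, and reverse the sign belonging to $g$ in the index $\sigma$ of every copy at its two ends. This is an isomorphism from $T_\chi$ to $T_{\chi'}$, where $\chi'$ is $\chi$ reversed at those ends, and it extends to the masks. Composing such maps along a path from $w$ to $v$ gives an isomorphism $\pi:P_w\to P_v$. It preserves sites, and it fixes every source whose site avoids the path.

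Let $\bar a=(a_1,\dots,a_k)$ be sources of $P$. Call $v$ {\em free} for $\bar a$ if it lies in the large component left by deleting their sites. I claim that every formula $\varphi$ in $x_1,\dots,x_k$ satisfies
\begin{equation}\label{claim}
\varphi^{P}(\bar a)=\varphi^{P_v}(\bar a)\qquad\text{whenever $v$ is free for $\bar a$},
\end{equation}
where the superscript indicates the table in which the truth value is computed.

The proof is by induction on $\varphi$. Atomic formulas are covered by the first fact, and connectives are immediate. For a quantifier, say $\varphi=\mathsf Qx_1\psi$. For each set $U$ of at most four vertices, choose $w$ in the large component left by deleting both $U$ and the sites of $\bar a$. Then $w$ is also free for $\bar a$, so some path from $w$ to $v$ avoids the sites of $\bar a$. Let $\pi$ be its isomorphism. For each source $b$ of $P$ with site $U$, the vertex $w$ is free for $(b,a_2,\dots,a_k)$. The induction hypothesis and invariance under isomorphism give
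\[
\psi^P(b,a_2,\dots,a_k)=\psi^{P_w}(b,a_2,\dots,a_k)=\psi^{P_v}(\pi b,a_2,\dots,a_k).
\]
The sources with site $U$ are the same in $P$ and $P_w$, and $\pi$ maps them bijectively onto those of $P_v$. Taking all $U$ together, $\psi$ has the same multiset of values in $P$ and in $P_v$. This proves (\ref{claim}).

For a sentence, apply (\ref{claim}) to any $\bar a$ and any $v$ free for it. All tables $P_v$ are isomorphic, so (c) follows. Finally, a sound theory of width $k$ has $P$ as a model, and hence also $P'$.
\end{proof}

\section{Discussion}

The difficulty which Sant'Anna found in $\mathcal Q$ does not come from its having two truth values, or from classical logic. Theorem \ref{main} holds for any truth values, any connectives and any quantifiers of the kind in Definition \ref{language}. It also holds whether or not identity is available, so it affects those who regard sources as individuals as much as those who do not.

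His other diagnosis, that the wave aspect of light is missing, can now be made precise. Mandel's degree is the modulus of the complex coherence $\gamma$ in (\ref{mandel}). If the phase is kept, the obstruction disappears.

\begin{observation}\label{phase}
If atomic formulas may use the complex number $\gamma(x,y)$, then the physically possible matrices $\gamma$ are exactly the models of a theory of width $3$.
\end{observation}

\begin{proof}
Require that $\gamma$ be Hermitian with unit diagonal, and that $\operatorname{Tr}(\gamma f(\gamma)^2)\ge0$ for every real polynomial $f$. These inequalities hold if $\gamma$ is positive semidefinite. If it has a negative eigenvalue, they fail for an $f$ which is nonzero there and vanishes at the other eigenvalues. With summation as a quantifier, the recursion $\gamma^{n+1}(x,y)=\sum_z\gamma^n(x,z)\gamma(z,y)$ expresses all matrix powers, and their traces, by reusing three variables.
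\end{proof}

Thus three variables suffice for coherence, while its modulus requires a number of variables proportional to the number of sources. The equality of coherence and indistinguishability holds pair by pair, but the laws of indistinguishability depend on phases which the degrees do not record.

Two limits should be noted. First, the constant $\delta$ comes from a compactness argument, and I have not computed it. It cannot exceed $1/4$. Indeed, the axioms of Observation \ref{phase}, applied to $P^{\circ2}$, form a sound theory of width $3$. In each of its models $P^{\circ2}$ is physical, and it is within $1/4$ of $P$. So global axioms do better than the local laws of Theorem \ref{local}, and the best value of $\delta$ remains open.

Second, Theorem \ref{main} does not cover axioms which quantify over arbitrary collections, phase assignments or symmetries. The reconstruction from graded equality proposed in \cite{Zilly-26}, for example, quantifies over extensions and automorphisms of a whole state space. Theorems \ref{universal} and \ref{hard} do apply to such approaches, since they concern the physical tables themselves. Any exact account of Mandel's degrees, in whatever language, must reproduce every compact semialgebraic relation among degrees below $1$, and deciding which tables it admits is $\exists\mathbb R$-complete.

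\end{document}
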